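\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\allowdisplaybreaks

\begin{document}

\title{Five Messages, Three Antennas -- A Short Proof of the
$12/5$ Degrees of Freedom Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Jafar, Shamai and Wigger proved that the 4-user locally
connected interference network with pairwise clustered decoding has
at most $\frac{12}{5}$ degrees of freedom (DoF). We give a shorter
proof. Once one transmitter is duplicated, any reliable code for the
network lets three antennas decode five independent messages. The
bound then follows from one application of Fano's inequality. The
argument requires no genericity of the channel, allows time-varying
gains, and gives explicit constants.
\end{abstract}

\section{Introduction}

Two simple principles lie behind many outer bounds for interference
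networks.
\begin{enumerate}
\item {\it Simulation --} an observer who can produce a signal with
the statistics that a decoder expects can run that decoder.
\item {\it Counting --} the messages decoded from $m$ antennas carry
at most $m$ DoF in total.
\end{enumerate}
We show that they suffice for a bound that was originally obtained
from a system of entropy inequalities.

\subsection{The Problem}
Four transmitters and four single-antenna receivers are arranged on a
ring. Receiver $k$ hears Transmitters $k-1$, $k$ and $k+1$, with
indices taken modulo 4. Decoder $k$ must recover the message of
Transmitter $k$ from the outputs of Receivers $k$ and $k+1$.

{\it Problem Statement:} Prove, as simply as possible, the main
theorem of \cite{WJSW}: this network has DoF $\leq\frac{12}{5}$,
whatever the non-zero gains of its twelve links.

\subsection{Prior Work}
The only earlier proof known to us is that of Wang, Jafar, Shamai and
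Wigger \cite{WJSW}. It bounds the sum rate by conditional entropies
in four ways, and then eliminates these entropies with eight further
inequalities. Up to symmetry this takes three chains of entropy
estimates. They rest on two lemmas, one of which is a sub-modularity
inequality. From \cite{WJSW} we keep the observation that, up to
noise, an antenna reveals the message of any transmitter it hears
once the other two signals are removed.

Both of our tools are known. The first is the multiple-access bound,
in which one strengthened receiver decodes every message. It goes
back to Sato \cite{Sato} and Carleial \cite{Carleial}, and is used
with noise reduction in \cite{JF,CJ}. Closest to our setting,
Lapidoth, Levy, Shamai and Wigger \cite{LLSW} use a successive
version, their Dynamic-MAC Lemma, for clustered decoding on a line
with constant gains. Our decoding procedure is of this type. The
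second tool is to add copies of users that keep the original
codebooks but carry independent messages. This is the replication
method of Yuan, Sun and Jafar \cite{YSJ} for MIMO interference
networks. We borrow these ideas, but invoke no result from these
papers.

\subsection{Contribution}
We observe that a single copy of a single transmitter turns the
theorem of \cite{WJSW} into a multiple-access bound. If $d_k$ denotes
the DoF of User $k$, the resulting bound is
\begin{equation}\label{eq:dof}
d_1+d_2+d_3+2d_4\leq 3 .
\end{equation}
Its four cyclic shifts add up to $5\sum_k d_k\leq 12$.

\subsection{Significance}
First, the proof is short. It needs no auxiliary lemma, and there are
no conditional entropies to track or cancel. Its only information
inequality is the textbook converse for a receiver with three
antennas.

Second, it explains the number. The ratio $\frac35$ per user is three
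antennas divided by five messages. It also shows why the bound needs
both the missing links and the shared antennas
(Section~\ref{sec:insight}).

\section{System Model}\label{sec:model}

The model is that of \cite{WJSW}. At time $t$, Receiver $k$ observes
\begin{equation*}
Y_k(t)=\sum_{j=k-1}^{k+1}H_{kj}(t)X_j(t)+Z_k(t).
\end{equation*}
The gains $H_{kj}(t)$ are non-zero, may vary with $t$, and are known
to all nodes. The noises are i.i.d.\ $\mathcal{CN}(0,1)$. Logarithms
are to base 2.

In a code of length $n$, the messages $W_k$ are independent and
uniform on sets of size $2^{nR_k}$. Transmitter $k$ sends
$X_k=f_k(W_k)\in\mathbb{C}^n$, where $\mathbb{E}\|X_k\|^2\leq n\rho$.
Decoder $k$ estimates $W_k$ from the sequences $(Y_k,Y_{k+1})$. The
code has error $\epsilon$ if each decoder fails with probability at
most $\epsilon$. A rate tuple is achievable if it is the limit of the
rates of codes of lengths $n=1,2,\ldots$ whose error tends to zero.
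We write $R=R_1+R_2+R_3+R_4$. If $C(\rho)$ is the supremum of the
achievable values of $R$, then
${\rm DoF}=\limsup_{\rho\to\infty}C(\rho)/\log\rho$.

Notation: Products of gains and sequences are taken symbol by symbol.
Let ${\bf h}_j=[H_{jj}~~H_{j+1,j}]^T$ be the channel from Transmitter
$j$ to its own decoder. Let $\Delta(t)$ be the largest of all the
magnitudes $|H_{ij}(t)|$ and all the ratios
\begin{equation*}
\|{\bf h}_j(t)\|\,/\,|H_{ij}(t)|,\qquad i=j\pm1 .
\end{equation*}
It is finite because the gains are non-zero, and the ratio with
$i=j+1$ shows that $\Delta(t)\geq1$. Put
\begin{equation*}
\gamma_n=\frac1n\sum_{t=1}^n\log\Delta(t),\qquad
\gamma=\liminf_{n\to\infty}\gamma_n .
\end{equation*}

Statements about DoF presuppose that the channel does not degenerate
as $t\to\infty$. This convention is tacit in \cite{WJSW}, where the
effect of the same magnitudes and ratios is absorbed into
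$n\,o(\log\rho)$ terms. We need it only in the weak form
$\gamma<\infty$. This covers every constant or periodic channel, and
every channel whose gains are bounded away from zero and infinity. It
also covers almost every realization of stationary ergodic fading
with $\mathbb{E}\big|\log|H_{ij}|\big|<\infty$. Without some such
convention the DoF bound is false (Section~\ref{sec:insight}).
Inequality (\ref{eq:main}) below holds even without it.

\section{DoF Outer Bound}

\begin{theorem}\label{thm:main}
For every non-zero channel realization and every $k$, a code of
length $n$ and error $\epsilon$ satisfies
\begin{equation}\label{eq:main}
(1-5\epsilon)(R+R_k)\leq 3\log(1+3\rho)+12\gamma_n+\tfrac1n .
\end{equation}
Hence the network of Section~\ref{sec:model} has
DoF $\leq\frac{12}{5}$.
\end{theorem}

{\it Proof}: Relabeling the users cyclically, we may take $k=4$.

{\it Step 1: Duplicate Transmitter 4.}
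Let $W_4'$ be an independent copy of $W_4$, and let $X_4'=f_4(W_4')$.
Consider an observer with the three antennas
\begin{align*}
A_1&=H_{14}X_4'+H_{11}X_1+H_{12}X_2+N_1,\\
A_2&=H_{21}X_1+H_{22}X_2+H_{23}X_3+N_2,\\
A_3&=H_{32}X_2+H_{33}X_3+H_{34}X_4+N_3,
\end{align*}
where the $N_i(t)\sim\mathcal{CN}(0,\Delta(t)^{-2})$ are independent.
These are Receivers 1, 2 and 3 with reduced noise, except that
Receiver 1 hears the copy.

{\it Step 2: Decode all five messages.}
The observer first adds independent noise to each $A_i$ to obtain a
signal $\tilde A_i$ with unit noise variance. The pair
$(\tilde A_1,\tilde A_2)$ does not involve $X_4$. It is distributed
as the input of Decoder 1 when the messages are $W_1,W_2,W_3,W_4'$.
The pair $(\tilde A_2,\tilde A_3)$ does not involve $X_4'$. It is
distributed as the input of Decoder 2 when the messages are
$W_1,W_2,W_3,W_4$. Running these two decoders gives $W_1$ and $W_2$.

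Next, suppose that two of the three codewords in some $A_i$ are
known, and that the third comes from Transmitter $j=i\pm1$.
Subtracting the known ones leaves $H_{ij}X_j+N_i$. Multiplying by the
vector ${\bf v}={\bf h}_j/H_{ij}$ gives
\begin{equation*}
{\bf h}_jX_j+{\bf v}N_i .
\end{equation*}
At each time the noise here has covariance
${\bf K}={\bf v}{\bf v}^\dagger/\Delta^2\preceq{\bf I}$, because
$\|{\bf v}\|\leq\Delta$. The observer adds independent
$\mathcal{CN}(0,{\bf I}-{\bf K})$ noise. It also draws fresh uniform
messages for the other three users and adds the interference they
would cause. Jointly with the unknown message, the result is
distributed exactly as the input of Decoder $j$, which therefore
recovers that message. In this way the observer obtains $W_3$ from
$A_2$, then $W_4$ from $A_3$, and finally $W_4'$ from $A_1$.

When supplied with the true earlier messages, each of these five
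decodings fails with probability at most $\epsilon$. By the union
bound, the observer recovers ${\bf W}=(W_1,W_2,W_3,W_4,W_4')$ with
error probability at most $5\epsilon$.

{\it Step 3: Count antennas.}
Let $P_i(t)$ be the sum of the mean powers, at time $t$, of the three
codewords in $A_i$. Then
\begin{align}
(1-5\epsilon)\,n&(R+R_4)-1\notag\\
&\leq I({\bf W};A_1,A_2,A_3)\label{eq:fano}\\
&\leq\sum_{i=1}^3\sum_{t=1}^n
      \log\big(1+\Delta(t)^4P_i(t)\big)\label{eq:gauss}\\
&\leq 12n\gamma_n+3n\log(1+3\rho).\label{eq:jensen}
\end{align}
Line (\ref{eq:fano}) is Fano's inequality for ${\bf W}$, which is
uniform on $2^{n(R+R_4)}$ values. Line (\ref{eq:gauss}) is the
Gaussian maximum entropy bound: the codewords are independent, so
$A_i(t)$ has signal variance at most $\Delta(t)^2P_i(t)$, while its
noise variance is $\Delta(t)^{-2}$. Line (\ref{eq:jensen}) uses
$1+\Delta^4P\leq\Delta^4(1+P)$, the concavity of the logarithm, and
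$\sum_tP_i(t)\leq3n\rho$. This proves (\ref{eq:main}).

Now add (\ref{eq:main}) over $k=1,\ldots,4$, and let $n\to\infty$
along a subsequence on which $\gamma_n\to\gamma$. We obtain
\begin{equation*}
5\,C(\rho)\leq12\log(1+3\rho)+48\gamma .
\end{equation*}
Since $\gamma$ is finite and does not depend on $\rho$, it follows
that DoF $\leq\frac{12}{5}$.\hfill$\blacksquare$

{\it Remark:} The inequalities summed at the end of the proof in
\cite{WJSW} amount to $2d_1+2d_2+3d_3+3d_4\leq6$ and its shifts. Each
is the sum of two shifts of (\ref{eq:dof}). The sharper bound
(\ref{eq:dof}) is not stated there. In hindsight it can also be
extracted from the intermediate estimates of \cite{WJSW}, by bounding
the term $h(Y_1^n|W_2)$ with the power constraint in place of the
sub-modularity lemma.

\section{An Example that Meets the Bound}

Theorem~\ref{thm:main} is tight. The channel and the scheme below are
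those of \cite{WJSW}. Writing them as polynomials replaces the
numerical rank computations made there.

Let $g=g(t)$ run periodically through $1,2,3,4,5$, and take
$H_{kk}=1$, $H_{k,k+1}=g$ and $H_{k,k-1}=g^2$. In each period,
Transmitter $k$ sends three symbols as $X_k=a_k+b_kg+c_kg^2$. Then
\begin{align*}
Y_k={}&a_k+(b_k+a_{k+1})g+(c_k+b_{k+1}+a_{k-1})g^2\\
&+(c_{k+1}+b_{k-1})g^3+c_{k-1}g^4+Z_k .
\end{align*}
Interpolation at the five values of $g$ recovers all five
coefficients, up to Gaussian noise whose variance does not depend on
$\rho$. Decoder $k$ reads $a_k$ and $b_k+a_{k+1}$ from $Y_k$, and it
reads $a_{k+1}$ and $c_k$ from $Y_{k+1}$. It thus has $a_k,b_k,c_k$
free of interference. With symbol powers proportional to $\rho$,
every user gets three DoF per five slots, for a total of
$\frac{12}{5}$.

\section{The Roles of Connectivity and Cooperation}
\label{sec:insight}

It is pointed out in \cite{WJSW} that, for generic gains, the DoF are
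$\frac83$ if either the missing links are restored or the decoders
are given unshared antennas. The proof shows where each feature
enters. Sharing lets the observer run two decoders with three
antennas instead of four. Local connectivity means that the shared
antenna, Receiver 2, does not hear Transmitter 4. Decoders 1 and 2
can therefore be shown different copies of that transmitter, and
neither can tell.

On a ring of $K\geq5$ users, Receivers 1, 2 and 3 already hear five
distinct transmitters, so no copy is needed. Steps 2 and 3 then form
an ordinary multiple-access argument in the manner of \cite{LLSW}.
They give at most three DoF to any five consecutive users, and so at
most $3K/5$ in total. The purpose of the copy is to make the 4-user
ring look like a longer one.

Finally, the cross links must not fade away altogether. Take
$H_{kk}(t)=1$ and $H_{k,k\pm1}(t)=2^{-t}$, so that all gains are
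non-zero but $\gamma=\infty$. Let each user stay silent for
$m=\lceil\sqrt n\,\rceil$ slots and then use a capacity-approaching
single-user code. The expected interference energy at a receiver over
the whole block is at most $4^{1-m}n\rho$, which tends to zero. This
energy is also the relative entropy, in nats and conditioned on the
messages, between that receiver's outputs with and without
interference. By Pinsker's inequality, the interference changes the
error probability by $o(1)$. Every user then achieves $\log(1+\rho)$,
for a total of four DoF. Thus any proof of the $\frac{12}{5}$ bound
needs a convention like that of Section~\ref{sec:model}.

\section{Conclusion}
The $\frac{12}{5}$ bound of \cite{WJSW} is the antenna count for a
multiple-access channel with five users and three antennas. That
channel is obtained from the 4-user ring by duplicating one
transmitter. The argument does not address whether $\frac{12}{5}$ is
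achievable for generic gains.

\end{document}
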